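\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,url,geometry}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\jdn}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Ta}{T_{\rho\sigma}}
\newcommand{\Tb}{T_{\sigma\tau}}
\newcommand{\Tc}{T_{\rho\tau}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{When is the quantum Monge--Kantorovich semidistance a distance?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller showed that the quantum $2$-Wasserstein semidistance of Friedland et al.\ violates the triangle inequality, and Gao, Ji and Yu extended this to all cost matrices. We treat all orders $p$. For the cost built from a distance matrix $E$, we prove that the semidistance is a distance for large $p$ if the largest distance in $E$ is less than twice the smallest one, and that it is a distance for no $p$ if $E_{ik}\geq 2E_{ij}$ for some distinct $i,j,k$. For qutrits this is a complete classification. On diagonal states we obtain a complete classification in every dimension, the criterion being $E_{ik}<2\sqrt{E_{ij}E_{jk}}$. Finally, for an arbitrary fixed cost matrix of condition number $\kappa$, the $p$-th root of the optimal cost is a distance whenever $2^p\geq 12\kappa+2$. In dimension at least three it is never one for $p\leq 2.11$, and for qutrits it can be one only if $2^p\geq\kappa+2$.
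\end{abstract}

\section{Introduction}

Friedland et al.\ \cite{QOT} call a positive semi-definite operator $C$ on $\mathbb{C}^n\otimes\mathbb{C}^n$ a \emph{quantum cost matrix} if its kernel is the symmetric subspace. With it they associate the quantities
\begin{align*}
T_C(\rho,\sigma):=\min_{\omega\in\Gamma(\rho,\sigma)}\Tr C\omega,
\qquad
W_{C,p}:=\left(T_{C^p}\right)^{1/p}\quad(p\geq1),
\end{align*}
where $\Gamma(\rho,\sigma)$ consists of the bipartite states with marginals $\rho$ and $\sigma$. Both are semidistances: they are symmetric and vanish exactly for $\rho=\sigma$ \cite[Theorem 6.3]{QOT2}. The main examples come from an $n\times n$ distance matrix $E$,
\begin{align}
\label{CE}
C_E:=\sum_{i<j}E_{ij}\proj{i\wedge j},\qquad \ket{i\wedge j}:=\tfrac{1}{\sqrt2}(\ket{ij}-\ket{ji}).
\end{align}
The discrete metric gives the projector $C^Q=\frac12(\jdn-S)$, with $S$ the SWAP operator.

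For $p\geq2$, the triangle inequality for $W_{C_E,p}$ is known on qubits \cite[Theorem 3]{QOT} and on pure states \cite{Triangle}. It does not hold in general \cite[Appendix L]{QOT}, but it was conjectured in \cite{QOT} for $p=2$ and $C$ equal or close to $C^Q$. Miller \cite{Comment} refuted these conjectures with diagonal qutrit states. Gao, Ji and Yu \cite{NoGo} then proved that for $n\geq3$ neither $T_C$ nor $\sqrt{T_C}$ is a distance, whatever the cost matrix. These results leave open whether a larger exponent can restore the triangle inequality, and for which costs.

Let $n\geq3$ from now on. The answer is governed by the ratios
\begin{align*}
\kappa(E):=\frac{\max_{i\neq j}E_{ij}}{\min_{i\neq j}E_{ij}},\qquad
\ell(E):=\max_{i,j,k}\frac{E_{ik}}{E_{ij}},\qquad
\mu(E):=\max_{i,j,k}\frac{E_{ik}}{\sqrt{E_{ij}E_{jk}}},
\end{align*}
where $i,j,k$ are distinct. They satisfy $1\leq\mu\leq\ell\leq\kappa\leq\ell^2$.

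\begin{Thm}
\label{thmE}
Let $E$ be an $n\times n$ distance matrix.
\begin{enumerate}[(i)]
\item If $\kappa(E)<2$, then $W_{C_E,p}$ is a distance for every $p\geq\ln14/\ln(2/\kappa(E))$. If $\ell(E)\leq1.46$, it is a distance for all sufficiently large $p$.
\item If $\ell(E)\geq2$, then $W_{C_E,p}$ violates the triangle inequality for every $p\geq1$.
\item On diagonal states, $W_{C_E,p}$ is a distance for all sufficiently large $p$ if $\mu(E)<2$, and for no $p\geq1$ if $\mu(E)\geq2$.
\end{enumerate}
\end{Thm}

The second theorem concerns the roots of $T_C$ for a fixed $C$, not necessarily of the form (\ref{CE}). Let $\kappa(C)$ be the ratio of the largest to the smallest nonzero eigenvalue of $C$, so that $\kappa(C_E)=\kappa(E)$.

\begin{Thm}
\label{thmC}
For every quantum cost matrix $C$ there is a number $p_*(C)$ such that $T_C^{1/p}$ is a distance if and only if $p\geq p_*(C)$. In every dimension $n\geq3$,
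\begin{align*}
2.11<p_*(C)\leq\log_2\left(12\kappa(C)+2\right).
\end{align*}
For $n=3$ one also has $p_*(C)\geq\log_2(\kappa(C)+2)$.
\end{Thm}

Thus the no-go theorem of \cite{NoGo} extends to an interval of exponents beyond $2$, common to all costs. On the other hand, every cost matrix yields a distance after a high enough root is taken, and for qutrits the least such exponent is determined up to the additive constant $\log_212$. For qutrits the two theorems also identify exactly the costs for which some $W_{C,p}$ is a distance.

\begin{Cor}
\label{cor}
Let $C$ be any quantum cost matrix with $n=3$, or let $C=C_E$ in any dimension with $\ell(E)=\kappa(E)$. The following are equivalent: \textup{(a)} $W_{C,p}$ is a distance for some $p\geq1$; \textup{(b)} it is a distance for all sufficiently large $p$; \textup{(c)} $\kappa(C)<2$.
\end{Cor}

The condition $\ell(E)=\kappa(E)$ holds, for instance, if every point has a neighbour at the minimal distance. In particular, the constant $2$ in Theorem \ref{thmE}(i) is optimal in every dimension.

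Our upper bounds insert an intermediate operator between two dual variables. This strategy was used by Golse \cite{Golse} for the classical Wasserstein distances and by Miller \cite{Sep} for \emph{separable} quantum couplings, and we take from \cite{Sep} the use of Finsler's lemma. To handle entangled couplings we add a spectral truncation of the dual variable.

\section{Results}

For a Hermitian $H$ write $H[x]:=\langle x|H|x\rangle$, $H_1:=H\otimes\jdn$ and $H_2:=\jdn\otimes H$. Once $C$ and three states are given, $\Ta$, $\Tb$ and $\Tc$ stand for the corresponding values of $T_C$. We use the notation $C_c$, $\ell(c)$, $\mu(c)$ for arbitrary weights $c_{ij}=c_{ji}>0$, $i\neq j$. Note that $C_E^p=C_c$ with $c_{ij}=E_{ij}^p$, and that $\kappa,\ell,\mu$ are then raised to the power $p$.

Three known facts will be needed. The first is duality \cite[Theorem 3.2]{QOT2},
\begin{align}
\label{dual}
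\Tc=\sup\left\{\Tr A\rho+\Tr B\tau\ \middle|\ A,B\text{ Hermitian},\ A_1+B_2\leq C\right\}.
\end{align}
The second is Miller's formula \cite[Proposition 1]{Comment}: for probability vectors $P,Q$,
\begin{align}
\label{diag}
T_{C_c}(\diag P,\diag Q)=\tfrac12\min_\gamma\Phi(\gamma),\qquad
\Phi(\gamma):=\sum_{i<j}c_{ij}\left(\sqrt{\gamma_{ij}}-\sqrt{\gamma_{ji}}\right)^2,
\end{align}
where $\gamma$ runs over the classical couplings of $P$ and $Q$. The third is Finsler's lemma (see \cite{Finsler}, and \cite[Section 4]{Sep} for the complex case): if $H,J$ are Hermitian, $J$ is indefinite, and $H[w]\geq0$ whenever $J[w]=0$, then $H\geq hJ$ for some $h\in\mathbb{R}$.

The pair $(A,B)$ in (\ref{dual}) may be \emph{shifted} to $(A+h\jdn,B-h\jdn)$ without affecting the constraint or the objective. Suppose that for every admissible pair, suitably shifted, there is a Hermitian $X$ with $A_1+X_2\leq\alpha C$ and $-X_1+B_2\leq\beta C$. Evaluating these inequalities on optimal couplings of $(\rho,\sigma)$ and $(\sigma,\tau)$ and adding the results, we get
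\begin{align}
\label{ab}
\Tc\leq\alpha\,\Ta+\beta\,\Tb.
\end{align}
The following lemma supplies the candidates for $X$.

\begin{Lem}
\label{lem}
Let $G$ be a positive definite $n\times n$ matrix such that $C[x\otimes y]\leq G[x-y]$ for all unit vectors $x,y$, and put $D:=(\jdn-S)G_1(\jdn-S)$. Suppose $A_1+B_2\leq C$. After a suitable shift, $A,B\leq G$, the formula
\begin{align*}
X_\eps[z]:=\max_y\left(B[y]-\eps^{-1}G[y-z]\right),\qquad 0<\eps<1,
\end{align*}
defines a Hermitian matrix $X_\eps$, and
\begin{align}
\label{lemineq}
-(X_\eps)_1+B_2\leq\eps^{-1}D,\qquad A_1+(X_{1/2})_2\leq2D.
\end{align}
\end{Lem}

\begin{proof}
The Hermitian form $G[x-y]-A[x]-B[y]$ is nonnegative whenever $\|x\|^2-\|y\|^2=0$. By Finsler's lemma, after a shift
\begin{align*}
A[x]+B[y]\leq G[x-y]\qquad\text{for all }x,y\in\mathbb{C}^n.
\end{align*}
In particular $A,B\leq G$. Hence $B-\eps^{-1}G$ is negative definite, and the maximum defining $X_\eps$ is a Hermitian form (a Schur complement). For all $x,y,z$ we have
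\begin{align*}
-X_\eps[z]+B[y]&\leq\eps^{-1}G[z-y],\\
A[x]+X_{1/2}[z]&\leq\max_{y'}\left(G[x-y']-2G[y'-z]\right)\leq2G[x-z].
\end{align*}
It remains to observe that an inequality $U[x]+V[y]\leq\lambda G[x-y]$, valid for all $x,y$, implies $U_1+V_2\leq\lambda D$. Indeed, writing $\psi=\sum_mx_m\otimes\ket m$ and $S\psi=\sum_my_m\otimes\ket m$, we obtain
\begin{align*}
U_1[\psi]+V_2[\psi]=\sum_m\left(U[x_m]+V[y_m]\right)\leq\lambda\,G_1[\psi-S\psi]=\lambda D[\psi].
\end{align*}
\end{proof}

We now prove two substitutes for the triangle inequality, both independent of the dimension. It is essential that the coefficient of $\Ta$ in the first one equals $1$.

\begin{Prop}
\label{propQ}
For any quantum cost matrix $C$ and any states with $\Tb\leq\Ta$,
\begin{align}
\label{main}
\Tc\leq\Ta+12\,\kappa(C)\sqrt{\Ta\Tb}.
\end{align}
If $C=C_c$, then for all states
\begin{align}
\label{quasi}
\Tc\leq8\,\ell(c)\left(\Ta+\Tb\right).
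\end{align}
\end{Prop}

\begin{proof}
\textbf{Step 1.} Put $\kappa:=\kappa(C)$ and rescale $C$ so that $\kappa^{-1}(\jdn-S)\leq C\leq\jdn-S$. For unit vectors,
\begin{align*}
C[x\otimes y]\leq1-|\langle x|y\rangle|^2\leq\|x-y\|^2,
\end{align*}
so Lemma \ref{lem} applies with $G=\jdn$ and $D=2(\jdn-S)\leq2\kappa C$. Fix an admissible pair $(A,B)$, shifted as in the lemma, and let $0<\eps\leq\frac14$. Maximizing in an eigenbasis of $B$ gives $X_\eps=h_\eps(B)$, where $h_\eps(b):=b/(1-\eps b)$. Therefore $A,B\leq\jdn$ and
\begin{align}
\label{step1}
-h_\eps(B)_1+B_2\leq\frac{2\kappa}{\eps}\,C,\qquad A_1+h_{1/2}(B)_2\leq4\kappa\,C.
\end{align}

\textbf{Step 2.} Next we truncate the very negative part of $B$. For $b\leq1$ let
\begin{align*}
u(b):=\max\{0,-1-b\},\qquad k(b):=\frac{1}{1+\eps u(b)}\in(0,1],\qquad K:=k(B).
\end{align*}
Test $A_1+B_2\leq C$ on the vector $K_2\psi=\psi-(\jdn-K)_2\psi$. By the Cauchy--Schwarz inequality and $C\leq2\cdot\jdn$,
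\begin{align*}
\left(A\otimes K^2+\jdn\otimes BK^2\right)[\psi]\leq C[K_2\psi]\leq\frac{C[\psi]}{1-2\eps}+\frac1\eps\left\|(\jdn-K)_2\psi\right\|^2.
\end{align*}
Adding the inequality $A\otimes(\jdn-K^2)\leq\jdn\otimes(\jdn-K^2)$, we arrive at
\begin{align}
\label{step2}
A_1+g(B)_2\leq\frac{C}{1-2\eps},\qquad
g(b):=(1+b)k^2-1-\frac{(1-k)^2}{\eps}=b+\frac{\eps u^2}{1+\eps u}.
\end{align}

\textbf{Step 3.} We claim that
\begin{align}
\label{step3}
h_\eps(b)\leq(1-4\eps)\,g(b)+4\eps\,h_{1/2}(b)\qquad\text{for all }b\leq1.
\end{align}
Subtracting $b$ and dividing by $\eps$ turns this into
\begin{align*}
\frac{b^2}{1-\eps b}-\frac{4b^2}{2-b}\leq(1-4\eps)\frac{u^2}{1+\eps u}.
\end{align*}
The left-hand side equals
\begin{align*}
\frac{b^2\left(-(1-4\eps)b-2\right)}{(1-\eps b)(2-b)}\leq(1-4\eps)\frac{b^2(-b-2)}{(1-\eps b)(2-b)},
\end{align*}
which is nonpositive for $b\geq-2$. For $b<-2$ we have $b=-1-u$ with $u>1$, and the last fraction is
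\begin{align*}
\frac{(u+1)^2(u-1)}{(1+\eps+\eps u)(u+3)}\leq\frac{u^2-1}{1+\eps u}.
\end{align*}
This proves (\ref{step3}).

\textbf{Step 4.} Combining (\ref{step1}--\ref{step3}) yields
\begin{align*}
A_1+h_\eps(B)_2\leq\left(\frac{1-4\eps}{1-2\eps}+16\kappa\eps\right)C\leq(1+16\kappa\eps)\,C.
\end{align*}
Hence (\ref{ab}) holds with $\alpha=1+16\kappa\eps$ and $\beta=2\kappa/\eps$. The choice $\eps=\frac14\sqrt{\Tb/\Ta}$ gives (\ref{main}). If $\Tb=0$, then $\sigma=\tau$ and there is nothing to prove.

\textbf{Step 5.} Let now $C=C_c$, $\nu_i:=\min_{j\neq i}c_{ij}$ and $G:=\ell(c)\diag(\nu_1,\ldots,\nu_n)$. For $\xi=\sum\xi_{ij}\ket{ij}$ we have
\begin{align*}
C[\xi]&=\tfrac12\sum_{i<j}c_{ij}|\xi_{ij}-\xi_{ji}|^2\leq\sum_{i\neq j}c_{ij}|\xi_{ij}|^2\leq G_2[\xi],\\
D[\xi]&=\ell(c)\sum_{i<j}(\nu_i+\nu_j)|\xi_{ij}-\xi_{ji}|^2\leq4\ell(c)\,C[\xi].
\end{align*}
The first line shows that $C[x\otimes y]=C[x\otimes(y-x)]\leq G[x-y]$ for unit $x$, so Lemma \ref{lem} applies. By the second line, (\ref{lemineq}) with $\eps=\frac12$ gives (\ref{ab}) with $\alpha=\beta=8\ell(c)$.
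\end{proof}

For diagonal states the smaller ratio $\mu$ suffices, at the price of a factor depending on $n$. The proof uses the classical gluing of couplings (see e.g.\ \cite[Chapter 1]{Villani}), applied after their symmetric parts have been moved to the diagonal.

\begin{Prop}
\label{propD}
If $C=C_c$ and $\rho,\sigma,\tau$ are diagonal states with $\Tb\leq\Ta$, then
\begin{align}
\label{diagineq}
\Tc\leq12n^6\left(\Ta+\mu(c)\sqrt{\Ta\Tb}\right).
\end{align}
\end{Prop}

\begin{proof}
\textbf{Step 1.} For $x,h\geq0$ let $f(x,h):=x^2/(x+h)$, with $f(0,0):=0$. This function is continuous, nondecreasing in $x$, nonincreasing in $h$, and at most $x$. Put
\begin{align*}
\Psi(\gamma):=\sum_{i\neq j}c_{ij}\,f\left(\gamma_{ij},\min\{\gamma_{ii},\gamma_{jj}\}\right).
\end{align*}
We claim that, on the couplings of any two fixed probability vectors,
\begin{align}
\label{PhiPsi}
\tfrac14\min\Psi\leq\min\Phi\leq n\min\Psi.
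\end{align}
Given a coupling $\gamma$, for each pair $i<j$ subtract $s:=\min\{\gamma_{ij},\gamma_{ji}\}$ from $\gamma_{ij},\gamma_{ji}$ and add it to $\gamma_{ii},\gamma_{jj}$. The marginals are unchanged. With $x:=|\gamma_{ij}-\gamma_{ji}|$, the pair contributes at most $c_{ij}f(x,s)\leq4c_{ij}(\sqrt{x+s}-\sqrt s)^2$ to the new value of $\Psi$. This gives the first inequality.

For the second one, move instead the amount $s:=\frac1n\min\{\gamma_{ii},\gamma_{jj}\}$ from $\gamma_{ii},\gamma_{jj}$ to $\gamma_{ij},\gamma_{ji}$, for all pairs simultaneously. The result is again a coupling, and
\begin{align*}
\left(\sqrt{\gamma_{ij}+s}-\sqrt{\gamma_{ji}+s}\right)^2\leq f\left(\max\{\gamma_{ij},\gamma_{ji}\},s\right)\leq n\left(f(\gamma_{ij},ns)+f(\gamma_{ji},ns)\right).
\end{align*}

\textbf{Step 2.} Let $\sigma=\diag(q_1,\ldots,q_n)$. Let $\gamma$ and $\gamma'$ minimize $\Psi$ for the pairs $(\rho,\sigma)$ and $(\sigma,\tau)$, and denote the minima by $a$ and $a'$. Set $\pi_{ijk}:=\gamma_{ij}\gamma'_{jk}/q_j$, omitting the indices $j$ with $q_j=0$. Then $\gamma''_{ik}:=\sum_j\pi_{ijk}$ couples $\rho$ with $\tau$. Writing $h''_{ik}:=\min\{\gamma''_{ii},\gamma''_{kk}\}$, we get from the Cauchy--Schwarz inequality
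\begin{align}
\label{sum}
\Psi(\gamma'')\leq n\sum_{i\neq k}\sum_jc_{ik}\,f(\pi_{ijk},h''_{ik}).
\end{align}
We shall bound each summand by $2\max\{a,a'\}+3n\mu\sqrt{aa'}$, where $\mu:=\mu(c)$. Since $\gamma_{ij}+\gamma_{jj}\leq q_j$ and $\gamma'_{jk}+\gamma'_{jj}\leq q_j$,
\begin{align}
\label{single}
c_{ij}\gamma_{ij}^2/q_j\leq a\quad(i\neq j),\qquad c_{jk}(\gamma'_{jk})^2/q_j\leq a'\quad(k\neq j).
\end{align}
If $j\notin\{i,k\}$, the summand is therefore at most $c_{ik}\pi_{ijk}\leq\mu\sqrt{c_{ij}c_{jk}}\,\pi_{ijk}\leq\mu\sqrt{aa'}$.

\textbf{Step 3.} The cases $j=i$ and $j=k$ are exchanged by transposing the couplings and reversing their order, so let $j=k$. Put $x:=\gamma_{ik}\geq\pi_{ikk}$ and $h:=\min\{\gamma_{ii},\gamma_{kk}\}$. If $x\geq h$ or $h''_{ik}\geq h/2$, the summand is at most $2c_{ik}f(x,h)\leq2a$.

Otherwise $x<h$, and for some $l\in\{i,k\}$ we have
\begin{align*}
q_l\geq\gamma_{ll}\geq h>0,\qquad \gamma_{ll}\gamma'_{ll}/q_l\leq\gamma''_{ll}<h/2.
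\end{align*}
Thus $\gamma'_{ll}<q_l/2$, and so $\gamma'_{lm}\geq q_l/(2n)$ for some $m\neq l$. The weights $c'\leq c''\leq c'''$ of any triangle satisfy $c'''\leq\mu\sqrt{c'c'''}$, that is, $c'''\leq\mu^2c'$. As the pairs $\{i,k\}$ and $\{l,m\}$ intersect, $c_{ik}\leq\mu^2c_{lm}$. Using (\ref{single}) we find
\begin{align*}
a'\geq\frac{c_{lm}q_l}{4n^2}\geq\frac{c_{ik}h}{4n^2\mu^2},\qquad a\geq c_{ik}f(x,h)\geq\frac{c_{ik}x^2}{2h}.
\end{align*}
Multiplying these bounds shows that the summand is at most $c_{ik}x\leq3n\mu\sqrt{aa'}$.

The sum in (\ref{sum}) has fewer than $n^3$ terms. By (\ref{diag}) and (\ref{PhiPsi}) we have $\Tc\leq\frac n2\Psi(\gamma'')$, $a\leq8\Ta$ and $a'\leq8\Tb$, and (\ref{diagineq}) follows.
\end{proof}

We turn to the counterexamples, all of which live on a three-dimensional subspace $V$. Couplings of states supported in $V$ are supported in $V\otimes V$, so only the compression of $C$ to $V\otimes V$ matters. This compression has the form $C_c$ in a suitable orthonormal basis of $V$, because $U\otimes U$ acts on $\Lambda^2\mathbb{C}^3$ as $(\det U)\overline U$ for unitary $U$. This reduction is taken from \cite[Section 3.1]{NoGo}.

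Part (a) below uses a member of Miller's family \cite{Comment}, with its parameters adapted to the cost. Part (b) uses states which do not commute.

\begin{Prop}
\label{propEx}
Let $n=3$, $C=C_c$ and $p\geq1$. Then $T_C^{1/p}$ violates the triangle inequality in each of the following cases:
\begin{enumerate}[(a)]
\item $p\leq2.11$;
\item $\kappa(C)\geq2$ and $2^p<\kappa(C)+2$;
\item $2^p\leq\mu(c)$.
\end{enumerate}
In cases \textup{(a)} and \textup{(c)} the three states can be taken diagonal.
\end{Prop}

\begin{proof}
In (a) and (b) we relabel and rescale so that $1=c_{12}\leq c_{13}\leq c_{23}=\kappa$.

\textbf{(a)} Let $d:=\frac2{47}$ and $M:=(1+d/\sqrt\kappa)^2$. Up to a common normalization, which we ignore, take
\begin{align*}
\rho=\diag(1,d^2,M),\qquad\sigma=\diag(d^2,1,M),\qquad\tau=\diag(0,d^2+M,1).
\end{align*}
The coupling of $(\rho,\sigma)$ with $\gamma_{12}=1$, $\gamma_{21}=d^2$, $\gamma_{33}=M$ has $\Phi=(1-d)^2$. The coupling of $(\sigma,\tau)$ with $\gamma_{12}=d^2$, $\gamma_{23}=1$, $\gamma_{32}=M$ has $\Phi=2d^2$.

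Any coupling of $(\rho,\tau)$ has a zero first column, so the pairs $\{1,2\}$ and $\{1,3\}$ contribute at least $\gamma_{12}+\gamma_{13}=1$ to $\Phi$. Moreover, $\gamma_{32}-\gamma_{23}=M-1+\gamma_{13}\geq M-1$ and $\gamma_{23}\leq d^2$, whence
\begin{align*}
\sqrt\kappa\left(\sqrt{\gamma_{32}}-\sqrt{\gamma_{23}}\right)\geq\sqrt\kappa\left(\sqrt{M-1+d^2}-d\right)
=\sqrt{\kappa d^2+2\sqrt\kappa\,d+d^2}-\sqrt\kappa\,d\geq6d.
\end{align*}
The last inequality is equivalent to $2\sqrt\kappa(1-6d)\geq35d$, that is, to $\kappa\geq1$. Thus $\Phi\geq1+36d^2$. Multiplying the three bounds by $47^2$ we obtain
\begin{align*}
\frac{\Ta}{\Tc}\leq\frac{2025}{2353}<e^{-0.15},\qquad\frac{\Tb}{\Tc}\leq\frac{8}{2353}<e^{-5.68}.
\end{align*}
For $p\leq2.11$ the $p$-th roots of these ratios sum to less than $e^{-0.071}+e^{-2.69}<0.932+0.068=1$.

\textbf{(b)} Let $\ket\pm:=\frac1{\sqrt2}(\ket3\pm\ket2)$ and
\begin{align*}
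\rho=\tfrac13\proj1+\tfrac23\proj+,\qquad\sigma=\tfrac23\proj1+\tfrac13\proj3,\qquad\tau=\tfrac13\proj1+\tfrac23\proj-.
\end{align*}
The vectors $\frac1{\sqrt3}(\ket{13}+\ket{31}\pm\ket{21})$ have marginals $(\rho,\sigma)$ and $(\tau,\sigma)$, respectively. Their antisymmetric parts are multiples of $\ket{1\wedge2}$ of squared norm $\frac16$. Hence $\Ta,\Tb\leq\frac16$.

Any $\omega\in\Gamma(\rho,\tau)$ is supported on the span of $\ket{1,1}$, $\ket{1,-}$, $\ket{+,1}$, $\ket{+,-}$. In this basis its diagonal is $(w,\frac13-w,\frac13-w,\frac13+w)$ for some $w\geq0$. Since $\ket{2\wedge3}=\ket{{+}\wedge{-}}$, we have
\begin{align*}
C\geq C^Q+(\kappa-1)\proj{{+}\wedge{-}},
\end{align*}
and the compression of the right-hand side to that span is $\diag(0,\frac12,\frac12,\frac\kappa2)$. Therefore
\begin{align*}
\Tr C\omega\geq\frac{\kappa+2}{6}+\frac{\kappa-2}{2}\,w\geq\frac{\kappa+2}{6}>\frac{2^p}{6}.
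\end{align*}

\textbf{(c)} This time relabel and rescale so that $1=c_{12}\leq c_{23}$ and $c_{13}\geq2^p\sqrt{c_{23}}$. For $0<y<1$ take
\begin{align*}
\rho=\tfrac12\diag(1,0,1),\qquad\sigma=\tfrac12\diag(0,1,1),\qquad\tau=\tfrac12\diag(0,y^2,2-y^2).
\end{align*}
Formula (\ref{diag}) gives
\begin{align*}
4\Ta\leq1,\qquad4\Tb\leq c_{23}(1-y)^2,\qquad4\Tc\geq c_{13}(1-y^2).
\end{align*}
The first bound uses $\gamma_{12}=\gamma_{33}=\frac12$, and the second uses $(\gamma_{23},\gamma_{32},\gamma_{33})=\frac12(1,y^2,1-y^2)$. The third holds because every coupling of $(\rho,\tau)$ has $\gamma_{31}=0$ and $\gamma_{13}\geq\frac12(1-y^2)$.

If $c_{23}>1$, choose $y=1-c_{23}^{-1/2}$. Then $4\Ta,4\Tb\leq1$, whereas $4\Tc\geq2^p(1+y)>2^p$. If $c_{23}=1$, choose $y$ so small that $2(1-y^2)^{1/p}>1+(1-y)^{2/p}$. This is possible because the two sides are $2-O(y^2)$ and $2-2y/p+O(y^2)$.
\end{proof}

The theorems now follow. When verifying the triangle inequality we may assume, by symmetry, that $0<\Tb\leq\Ta$. We then put $t:=(\Tb/\Ta)^{1/p}\in(0,1]$ and have to show that $\Tc\leq(1+t)^p\,\Ta$.

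\begin{proof}[Proof of Theorem \ref{thmC}]
For $p\geq2$ and $0<t\leq1$ one has
\begin{align}
\label{binom}
(1+t)^p\geq1+(2^p-2)\,t^{p/2}.
\end{align}
Indeed, the function $t^{-p/2}\left((1+t)^p-1-t^p\right)$ equals $2^p-2$ at $t=1$, and its derivative has the sign of $1-t^p-(1-t)(1+t)^{p-1}$. This is nonpositive, since Bernoulli's inequality, used twice, gives
\begin{align*}
1-t^p=(1-t)+t(1-t^{p-1})\leq(1-t)\left(1+(p-1)t\right)\leq(1-t)(1+t)^{p-1}.
\end{align*}
By (\ref{main}) and (\ref{binom}), $T_C^{1/p}$ is a distance as soon as $2^p\geq12\kappa(C)+2$.

The set of $p>0$ for which $T_C^{1/p}$ is a distance is closed. It contains every number larger than one of its elements, because $x\mapsto x^\theta$ is increasing and subadditive for $0<\theta\leq1$. By Proposition \ref{propEx}(a), applied to any three-dimensional compression of $C$, it does not contain $2.11$. Hence it is a half-line $[p_*(C),\infty)$ with $p_*(C)>2.11$. For $n=3$, the bound $2^{p_*(C)}\geq\kappa(C)+2$ is Proposition \ref{propEx}(b) if $\kappa(C)\geq2$, and follows from $p_*(C)>2$ otherwise.
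\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE} and Corollary \ref{cor}]
\textbf{Step 1.} The map $W_{C,p}$ is the $p$-th root of $T_{C^p}$, and $\kappa(C^p)=\kappa(C)^p$. By Theorem \ref{thmC}, it is a distance if $2^p\geq12\kappa(C)^p+2$, and in particular if $(2/\kappa(C))^p\geq14$. This proves the first claim of (i) and the implication (c)$\Rightarrow$(b) of the corollary.

If $\ell(E)\geq2$, the compression of $C_E^p$ to the span of three suitable basis vectors has condition number at least $2^p$. So does $C^p$ if $n=3$ and $\kappa(C)\geq2$. Proposition \ref{propEx}(b) thus gives (ii) and (a)$\Rightarrow$(c), while (b)$\Rightarrow$(a) is trivial. In the same way, Proposition \ref{propEx}(c) gives the negative part of (iii).

\textbf{Step 2.} It remains to prove the two assertions about large $p$. Let $T$ refer to the cost $C_E^p$, and write $\kappa,\ell,\mu$ for the ratios of $E$. If $t\leq\kappa^{-4}$ and $p\geq12$, then (\ref{main}) gives
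\begin{align*}
\Tc/\Ta\leq1+12\kappa^pt^{p/2}\leq1+12t^{p/4}\leq1+pt\leq(1+t)^p.
\end{align*}
For $t$ in the compact interval $[\kappa^{-4},1]$ it suffices to have an estimate
\begin{align*}
(\Tc/\Ta)^{1/p}\leq L^{1/p}\varphi(t),
\end{align*}
where the constant $L$ and the continuous function $\varphi$ do not depend on $p$, and $\varphi(t)<1+t$ on $(0,1]$.

For diagonal states and $\mu<2$, inequality (\ref{diagineq}) provides such an estimate with $L=24n^6$ and $\varphi(t)=\max\{1,\mu\sqrt t\}$. This completes (iii).

For arbitrary states and $\ell\leq1.46$, inequalities (\ref{main}) and (\ref{quasi}), together with $\kappa\leq\ell^2$, provide it with $L=16$ and
\begin{align*}
\varphi(t)=\min\left\{\ell,\ \max\{1,\ell^2\sqrt t\}\right\}.
\end{align*}
Indeed, $\ell<1+t$ for $t>0.46$, whereas for $t\leq0.46$ we have $\ell^2\sqrt t/(1+t)\leq1.46\sqrt{0.46}<1$. This completes (i).
\end{proof}

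\begin{Rem}
A single degenerate triangle $E_{ik}=E_{ij}+E_{jk}$ forces $\mu(E)\geq2$. Hence $W_{C_E,p}$ is a distance for no $p$, even on diagonal states, when $E$ comes from points on a line, from a connected non-complete graph, or from the Hamming distance on two or more bits. On pure states, by contrast, all these geometries give distances for every $p\geq2$ \cite{Triangle}.

Diagonal states do not detect every obstruction. For $E_{12}=1$ and $E_{13}=E_{23}=3$ one has $\mu(E)=\sqrt3$ and $\ell(E)=3$. For large $p$ the triangle inequality then holds on all diagonal states, but fails on the triple from Proposition \ref{propEx}(b).
\end{Rem}

\begin{Rem}
For $n\geq4$, neither $\kappa(E)<2$ nor $\ell(E)<2$ is the exact criterion on the set of all states. Take $n=4$, $E_{12}=1$, $E_{34}=r$, and let the other four distances equal $s$.

For $(r,s)=(2.1,1.45)$ we have $\kappa(E)>2$ and $\ell(E)=1.45$, so $W_{C_E,p}$ is a distance for large $p$. For $(r,s)=(2.9,1.5)$ we have $\ell(E)<2$, but the triangle inequality fails for large $p$. To see this, let $\ket v:=\frac1{\sqrt2}(\ket2+\ket4)$ and
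\begin{align*}
\rho=\tfrac13\proj1+\tfrac23\proj3,\qquad\sigma=\tfrac23\proj1+\tfrac13\proj4,\qquad\tau=\tfrac13\proj1+\tfrac23\proj v.
\end{align*}
The couplings given by $\frac23\proj{31}+\frac13\proj{14}$ and by the vector $\frac1{\sqrt3}(\ket{14}+\ket{41}+\ket{12})$ show that $W_{C_E,p}(\rho,\sigma)\leq1.5$ and $W_{C_E,p}(\sigma,\tau)\leq1$. Every $\omega\in\Gamma(\rho,\tau)$ is supported on $\operatorname{span}\{\ket1,\ket3\}\otimes\operatorname{span}\{\ket1,\ket v\}$, so
\begin{align*}
\omega[\ket{3\wedge4}]=\tfrac14\,\omega[\ket{3,v}]\geq\tfrac1{12}.
\end{align*}
Hence $W_{C_E,p}(\rho,\tau)\geq2.9\cdot12^{-1/p}$, which exceeds $2.5$ for large $p$.

We have not determined the exact criterion on all states for $n\geq4$ in the cases not covered by Theorem \ref{thmE}, nor the exact value of $p_*(C)$ for any $C$.
\end{Rem}

\begin{thebibliography}{9}

\bibitem{QOT} Sh. Friedland, M. Eckstein, S. Cole, K. \.{Z}yczkowski, \textit{Quantum Monge--Kantorovich problem and transport distance between density matrices}, Phys. Rev. Lett. \textbf{129}, 110402 (2022)
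\bibitem{QOT2} S. Cole, M. Eckstein, Sh. Friedland, K. \.{Z}yczkowski, \textit{On quantum optimal transport}, Math. Phys. Anal. Geom. \textbf{26}, 14 (2023)
\bibitem{Triangle} T. Miller, R. Bistro\'{n}, \textit{Distances between pure quantum states induced by a distance matrix}, \url{arXiv:2509.14727} (2025)
\bibitem{Comment} T. Miller, \textit{Comment on `Quantum Monge--Kantorovich Problem and Transport Distance between Density Matrices'}, \url{arXiv:2607.07764} (2026)
\bibitem{NoGo} M. Gao, Z. Ji, T. Yu, \textit{No-go theorems for quantum transport metrics from fixed cost operators}, \url{arXiv:2607.28358} (2026)
\bibitem{Golse} F. Golse, \textit{A duality-based proof of the triangle inequality for the Wasserstein distances}, \url{arXiv:2308.03133} (2023)
\bibitem{Sep} T. Miller, \textit{Metricity of separable quantum optimal transport with the Hilbert--Schmidt cost}, \url{arXiv:2609.03769} (2026)
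\bibitem{Finsler} T. J. Meijer, K. J. A. Scheres, S. van den Eijnden, T. Holicki, C. W. Scherer, W. P. M. H. Heemels, \textit{A unified non-strict Finsler lemma}, IEEE Control Syst. Lett. \textbf{8}, 1955--1960 (2024)
\bibitem{Villani} C. Villani, \textit{Optimal Transport: Old and New}, Springer, Berlin (2009)

\end{thebibliography}
\end{document}
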